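\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pw}{\operatorname{pw}}

\title{Tight bounds on the width of graphs without irrelevant vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler and Krause found planar instances of the disjoint paths problem with $k$ terminal pairs, tree-width at least $2^k-1$ and no irrelevant vertex. We show that this is optimal up to a constant factor, even for path-width. The previous upper bound was $O(k^{3/2}2^k)$, for tree-width. For $K_t$-minor-free graphs and $\tau=\min(k,t)$, we raise the lower bound to $\Omega(2^{k+c\tau^2})$ and prove the upper bound $2^{O(k+\tau^2)}$, again even for path-width.
\end{abstract}

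\section{Introduction}

An instance of the \textsc{Disjoint Paths Problem} is a graph with $k$ pairs of terminals, and a solution consists of $k$ vertex-disjoint paths joining the pairs. The algorithm of Robertson and Seymour~\cite{GM13} deletes irrelevant vertices until the tree-width is small. Three functions describe how far this can go. Let $f(k)$ be the least number such that every instance of tree-width at least $f(k)$ has an irrelevant vertex. Let $g(k)$ and $h(k)$ be the largest tree-width and path-width of a graph with a vital linkage with $k$ components. All three are finite~\cite{GM21,GM22}. Adler and Krause~\cite{AK} proved $f(k)\ge2^k$ and $g(k),h(k)\ge2^k-1$ using planar graphs.

We determine the growth of all three functions. They are
\[
\Theta(2^k)\ \text{ on planar graphs},\qquad 2^{\Theta(k+\min(k,t)^2)}\ \text{ on $K_t$-minor-free graphs }(t\ge5),
\]
with absolute constants. In particular, $h(k)=2^{\Theta(k^2)}$ on general graphs.

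On planar graphs, the best earlier upper bound on $f$ and $g$ was $O(k^{3/2}2^k)$~\cite{A11,A17}, and we know of no single-exponential bound on $h$. Mazoit~\cite{Maz}, building on~\cite{GHR}, gave a bound on $f$ that is single exponential in $k$ and the genus. For general graphs, Cavallaro, Gorsky, Kreutzer, Thilikos and Wiederrecht~\cite{CGKTW} bounded $f$ and $g$ by $2^{\mathrm{poly}(k)}$. Zhao and Xiao then proved $g(k)=2^{\Theta(k^2)}$, so that case of our second result is theirs. We know their theorem only from its statement in~\cite[Section~1]{ZX}. We therefore cannot compare the proofs, and we do not use it.

\section{Preliminaries}

Graphs are finite and simple, curves are piecewise linear, and all implied constants are absolute. We write $\tw$ and $\pw$ for tree-width and path-width. A \emph{linkage} is a subgraph whose components are paths. It is \emph{vital} if it is spanning and no other linkage joins the same pairs of ends. A non-terminal vertex is \emph{irrelevant} if deleting it does not change whether a solution exists.

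\begin{definition}[Critical instance]
An instance is \emph{critical} if it has a solution and every solution uses all vertices. We write $G$ for its graph and $L$ for a fixed solution.
\end{definition}

\begin{remark}\label{rem:crit}
A vital linkage gives a critical instance, and a critical instance has no irrelevant vertex. Conversely, an instance with more than $2k$ vertices and no irrelevant vertex is critical. In a critical instance every path of $L$ is induced. The instance stays critical if we delete an edge outside $L$, contract an edge of $L$, or subdivide an edge that all solutions use.
\end{remark}

We use the following results. An \emph{arc} of a surface meets the boundary exactly in its ends.

\begin{theorem}[{\cite[(6.1)]{GM13}}]\label{thm:clique}
There is a constant $c$ such that every instance with a $K_{ck}$ minor has an irrelevant vertex.
\end{theorem}

\begin{theorem}[\cite{GJNW}]\label{thm:tree}
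If $\tw(G)<w$ and $\pw(G)\ge wd+2$, then $G$ contains a subdivided complete binary tree of height $d+1$.
\end{theorem}

\begin{theorem}\label{thm:untangle}
Let $\mathcal A$ and $\mathcal B$ be two families of disjoint arcs of a compact connected surface $\Sigma$, with no common ends. Each of the following can be achieved by applying to $\mathcal A$ a homeomorphism that fixes $\partial\Sigma$ pointwise.
\begin{enumerate}
\item[(a)] \cite{MSTW} If $\Sigma$ is a sphere with holes, the families cross $O(|\mathcal A||\mathcal B|)$ times.\item[(b)] \cite{GHR} If $\mathcal B$ is one non-separating arc, they meet at most $2|\mathcal A|$ times.
\end{enumerate}
\end{theorem}

A subgraph $K$ of a graph $H$ is \emph{flat of depth $r$} if it is an edge-disjoint union of graphs $K_c$, indexed by closed discs $c$ in the plane (\emph{cells}), with the following properties.
\begin{itemize}
\item Some vertices, the \emph{nodes}, are points of the plane. Cells meet only in nodes. The nodes of $K_c$ are those in $c$; there are at most three, all on $\partial c$.
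\item Every other vertex of $K_c$ has all its edges of $H$ in $K_c$.
\item $K$ has $r$ disjoint cycles, each with edges in at least three cells, whose traces through the cells are nested closed curves. Every node on or inside the outermost trace has all its edges of $H$ in $K$.
\end{itemize}
The next statement is the polynomial grid theorem~\cite{CC} combined with the flat wall theorem~\cite{GM13,KTW,SST}. The cycles are the layers of far-apart subwalls.

\begin{theorem}\label{thm:flat}
There is a constant $c$ such that, for $r\ge t$, every $K_t$-minor-free graph $G$ with $\tw(G)\ge r^c$ has a set $A$ of at most $t^c$ vertices for which $G-A$ has $r$ vertex-disjoint flat subgraphs of depth $r$.
\end{theorem}

The next two lemmas are standard; for the second compare~\cite{A17,GHR}.

\begin{lemma}\label{lem:grid}
There is an integer $c_0\ge6$ with the following property. Let a graph $H$ with at most $N$ vertices and edges be drawn without crossings in the rectangle occupied by a grid with at least $c_0N$ rows and columns. Suppose that $H$ meets the boundary only in vertices (\emph{roots}), each a grid vertex in the first column, the last column or the middle third of the columns. Then the grid has a minor model of $H$ that misses some vertex and has each root in its own branch set.
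\end{lemma}

\begin{proof}
Add a vertex outside the rectangle adjacent to all roots, and take a visibility representation~\cite{TT} with this vertex on top. This gives a model of $H$ in an $O(N)\times O(N)$ grid in which the branch sets of the roots reach the top row in their cyclic order. Put it in the centre of the given grid. Use the outer columns to shift the left and right roots, one at a time, to the middle rows. Then use $O(N)$ concentric cycles to lead all roots to their branch sets.
\end{proof}

A \emph{nest} in a plane graph is a sequence of closed discs $\Delta_0,\dots,\Delta_r$, each in the interior of the next, where $\Delta_j$ is bounded by a cycle $C_j$ for $j\ge1$. It is \emph{tight} if every path with ends on $C_j$ and otherwise strictly inside $C_j$ meets $\Delta_{j-1}$. Shrinking $\Delta_1,\Delta_2,\dots$ in turn makes a nest tight, and contracting edges of the cycles preserves this property.

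\begin{lemma}\label{lem:ear}
Let $Q$ be a linkage in the disc $\Delta_r$ of a tight nest, with no edge on the cycles. Suppose that each path of $Q$ meets $\Delta_0$ at most in one of its ends, and has no other end in the interior of $\Delta_r$. Suppose also that no subpath of a cycle $C_j$ without inner vertices in $Q$ joins two vertices of one path of $Q$. Then, for $j<r$, no path of $Q$ makes the successive visits $C_j,C_j$ or $C_j,C_{j+1},C_j$ to the cycles.
\end{lemma}

\begin{proof}
By tightness, such visits give an \emph{ear}: a subpath of $Q$ with ends on $C_j$ and otherwise outside $\Delta_j$. Together with a subpath of $C_j$, an ear bounds a disc outside $C_j$. Choose an ear with $j$ minimal and then with this disc minimal. The subpath of $C_j$ has an inner vertex $v$ in $Q$. An edge of $Q$ leaving $v$ outwards would start a smaller ear. So both edges at $v$ go inwards, and in at least one direction $Q$ returns to $C_j$ without meeting $\Delta_0$. For $j=1$ this contradicts tightness. For $j>1$ both directions reach $C_{j-1}$, which gives an ear on $C_{j-1}$.
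\end{proof}

\section{The upper bound on planar graphs}

The following theorem collects our results. Its proof takes three sections.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that the following hold for all $k\ge1$.
\begin{enumerate}
\item[(i)] On planar graphs, $2^k-1\le f(k),g(k),h(k)\le C\,2^k$.
\item[(ii)] On $K_t$-minor-free graphs, with $t\ge5$ and $\tau=\min(k,t)$,
\[
c\,2^{k+c\tau^2}\le f(k),g(k),h(k)\le2^{C(k+\tau^2)}.
\]
\end{enumerate}
\end{theorem}

In this section $G$ is critical and drawn on the sphere. We group the terminals into clusters. While $m$ clusters remain, we find a cut of size $O(m^42^{k-m/2})$ that reduces their number. These sizes sum to $O(2^k)$. We begin with the case of one cluster.

\begin{lemma}\label{lem:face}
If a plane graph $H$ is spanned by $K$ disjoint induced paths whose ends are all incident with one face, then $\pw(H)\le2K$.
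\end{lemma}

\begin{proof}
By induction we find such a decomposition with all ends in the first bag. If some path has at most two vertices, delete it, apply induction, and add it to every bag.

Otherwise contract the interior of each path to one vertex, discard the edges between two ends or two interiors, and add a vertex adjacent to all ends. This bipartite planar graph has $3K+1$ vertices, hence at most $6K-2$ edges. So one of the $2K$ ends, say $x$, has degree two. In $H$, every neighbour of $x$ is then an end or the successor $x'$ of $x$ on its path. Apply induction to $H-x$, and prepend the bag formed by $x'$ and all ends.
\end{proof}

A curve is \emph{normal} if it meets the drawing only in vertices. The \emph{length} of a union of normal curves is its number of vertices.

\begin{definition}[Cover]
A \emph{cover} is a family of disjoint closed discs $D_1,\dots,D_m$ with normal boundaries, such that every terminal is in the interior of a disc and every disc contains a terminal. Its \emph{perimeter} is the total length of the boundaries. Its \emph{surface} $\Sigma$ is the sphere without the interiors of the discs. Its \emph{pieces} are the components of the sets $L\cap D_i$, other than single boundary points.
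\end{definition}

Note that $m\le2k$. The reflection argument in the next proof is due to Schaefer and \v Stefankovi\v c~\cite{SS} and was applied to linkages in~\cite{A11}. Our gain comes from counting parities modulo a cut space.

\begin{lemma}\label{lem:parity}
For every cover with $m$ discs there are at most $3m2^{k-m/2}$ disjoint arcs of $\Sigma$ that, together with some of the pieces, form disjoint curves joining the terminal pairs. The arcs need not lie in $G$.
\end{lemma}

\begin{proof}
Some such system of arcs is obtained from $L$ by pushing it off the discs where it only touches them. Let $\Gamma$ be the multigraph on the discs with one edge for each terminal pair.

Suppose first that $\Gamma$ is connected, and take a system with the least number $K$ of arcs. By Euler's formula the arcs divide $\Sigma$ into at least $K-m+2$ regions. Give each curve in $\Sigma$ the vector in $\mathbb F_2^k$ that counts its crossings with the $k$ curves of the system. The circles around the discs span the cut space $W$ of $\Gamma$, of dimension $m-1$, and every closed curve in $\Sigma$ has its vector in $W$. So curves from a base point assign to each region an element of $\mathbb F_2^k/W$.

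We claim that distinct regions receive distinct elements. Otherwise join two regions with the same element by a simple curve $\gamma$ in the interior of $\Sigma$. Pulling $\gamma$ over a disc keeps it simple and adds the vector of the circle around that disc. So we may assume that $\gamma$ crosses each of the $k$ curves an even number of times.

Let $U\subseteq\Sigma$ be a thin rectangle around $\gamma$, and let $\rho$ be its reflection in $\gamma$. Each crossing is a segment from a point $x\in\partial U$ to $\rho x$. On each curve, consider the parts outside $U$ between the first and second crossing, between the third and fourth, and so on. These parts are disjoint and lie in the disc complementary to $U$. Hence their pairs of ends $\{x,y\}$ do not cross on $\partial U$, and neither do the pairs $\{\rho x,\rho y\}$. Delete these parts and all crossing segments, and join the pairs $\{\rho x,\rho y\}$ by disjoint curves in $U$. This gives another system for the same terminal pairs.

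As $\gamma$ joins distinct regions, it crosses some arc an odd number of times. So some deleted part is not contained in a single arc, and therefore contains a piece. The new system has fewer pieces and hence fewer arcs, a contradiction. Thus $K\le2^{k-m+1}+m$.

In general, treat each component of $\Gamma$, with $k'$ edges and $m'$ vertices, by itself, ignoring all other paths and discs. Choose disjoint closed discs on the sphere, one enclosing the discs of each component. Move each system into its enclosing disc by an isotopy that fixes its own discs. Every disc contains a terminal, so $k-k'\ge(m-m')/2$, and hence $k'-m'\le k-m/2$. The total number of arcs is at most $2m2^{k-m/2}+m\le3m2^{k-m/2}$.
\end{proof}

A \emph{reducing set} of a cover is a union of normal curves in $\Sigma$ of one of three types:
\begin{enumerate}
\item[(a)] an arc joining two discs;
\item[(b)] a simple closed curve that misses the discs and has at least two on each side;
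\item[(c)] a set that meets just one disc and forms with it a connected set separating two other discs.
\end{enumerate}
The \emph{weight} of a disc is its number of vertices plus its number of interior vertices. An \emph{$s$-enlargement} of a cover replaces one disc $D_i$ by a disc $D_i'\supseteq D_i$ of greater weight. We require that $\partial D_i'$ is no longer than $\partial D_i$ or has length at most $s$, and that the result is a cover that still leaves a vertex uncovered.

\begin{lemma}\label{lem:reduce}
There are integers $s_m=O(m^42^{k-m/2})$ such that every cover with $m\ge2$ discs has an $s_m$-enlargement or a reducing set of length at most $s_m$.
\end{lemma}

\begin{proof}
Let $N=\lceil c_1m^22^{k-m/2}\rceil$ for a large constant $c_1$. Put $q=c_0N$, $r=q+m^2N$ and $s_m=2r+6$. Suppose that neither outcome occurs. We construct a solution that misses a vertex.

\emph{Step 1: cycles around each disc.}
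Measure distance from $D_i$ by the least length of a normal curve. For $2\le d\le r+2$, delete the vertices at distance less than $d$, and let $U$ be the face of the remaining graph that contains $D_i$. The vertices on its boundary have distance exactly $d$. As there is no short reducing set of type~(a), the sets $\overline U$ for different discs are disjoint.

All other discs lie in one component of the complement of $\overline U$. Otherwise a normal closed curve in $U$ separates two of them. Cut it into short parts and join their ends to $D_i$ by shortest curves. This writes it as a sum modulo~2 of closed curves through $D_i$, each with at most $2d$ vertices in $\Sigma$. One of these separates the two discs, giving a short reducing set of type~(c).

The component containing the other discs is bounded by a cycle. So we obtain a nest around each $D_i$, with cycles $C^i_1,\dots,C^i_{r+1}$, and these $m$ nests occupy disjoint discs. Make them tight.

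\emph{Step 2: rays.}
Each $\partial D_i$ has length at least $s_m$. Otherwise we could enlarge $D_i$ by pushing its boundary outwards, over edges with both ends on it if necessary, until it meets a new vertex. Moreover, all vertices of $\partial D_i$ are joined to $C^i_r$ by disjoint paths in $\Sigma$. Otherwise Menger's theorem gives a shorter normal closed curve around $D_i$ inside $C^i_{r+1}$, which is again an enlargement.

Choose these paths, the \emph{rays}, with the fewest edges off the cycles. After contracting their edges on the cycles, Lemma~\ref{lem:ear} applies. So each ray meets the cycles in order, each in one subpath. The rays and $C^i_1,\dots,C^i_q$ form a model of a cylindrical grid. We call the annulus between $\partial D_i$ and $C^i_q$ the $i$th \emph{collar}.

\emph{Step 3: strips between the collars.}
The \emph{port} of a ray is its first vertex on $C^i_{q+1}$. Let $G^\circ$ arise by deleting everything strictly inside the cycles $C^i_{q+1}$. Select $mN$ ports for each $i\ge2$. We claim that disjoint paths of $G^\circ$ join all selected ports to ports of the first nest.

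If not, a set $Z$ of fewer than $(m-1)mN$ vertices separates them. It misses the part of some selected ray from its port onwards, say in the $i$th nest. Likewise it misses such a part in the first nest. For every $j$ it also misses a cycle $Y_j$ among $C^j_{q+1},\dots,C^j_r$. So $Z$ separates $Y_1$ from $Y_i$ in $G^\circ$. It does so in $G$ too, as paths can be diverted along the cycles $Y_j$.

Hence a normal simple closed curve with all its vertices in $Z$ separates $Y_1$ from $Y_i$. It misses every $Y_j$, and it cannot lie inside one. If it has at least two discs on each side, it is a reducing set. If it has just one disc on some side, it gives an enlargement. This proves the claim.

Extend these paths along the rays to the collars. The $mN$ paths for $i$ divide the annulus between collars $1$ and $i$ into sectors. At most $m-2$ sectors contain another collar, and only these contain other paths. So $N$ consecutive paths span a \emph{strip} that contains no other collar or path. The $m-1$ strips are disjoint.

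\emph{Step 4: routing.}
The union $\Sigma'$ of the collars and strips is $\Sigma$ without an open disc. So we can move the arcs of Lemma~\ref{lem:parity} into $\Sigma'$. Choose one arc across each strip, and one across each collar between two consecutive rays, ending outside the strips. By Theorem~\ref{thm:untangle}(a) we may assume that our arcs cross these $2m-1$ cuts $O(m^22^{k-m/2})$ times. For large $c_1$, the parts into which they are cut have at most $N/2$ ends in total.

Assign the crossings of each strip, in order, to its paths. Assign the crossings of each collar cut, in order, to cycles in the middle third of that collar. Cut open, a collar is a rectangular grid with at least $s_m$ rows (the rays) and $q$ columns. In it we must realise a non-crossing matching. Lemma~\ref{lem:grid} does so and misses a vertex. Adding the pieces gives a solution that is not spanning, a contradiction.
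\end{proof}

\begin{lemma}\label{lem:annulus}
Let $D\subseteq D'$ be closed discs with normal boundaries of length at most $B$, where $B\ge s_2$. Suppose that there are terminals in the interior of $D$ and outside $D'$, and nowhere else. Then the vertices in $D'\setminus D$ induce a graph of path-width at most $9B$.
\end{lemma}

\begin{proof}
We may assume that there is such a vertex. Take a longest chain of nested discs from $D$ to $D'$, of strictly increasing weight and with normal boundaries of length at most $B$. Let $E\subseteq E'$ be consecutive. If their boundaries are disjoint, then $E$ and the closed exterior of $E'$ form a cover. An $s_2$-enlargement would lengthen the chain. So by Lemma~\ref{lem:reduce} a normal arc of length at most $B$ joins the two boundaries.

Let $S$ be the set of vertices on the two boundaries and on this arc, if there is one. The other vertices between the boundaries are spanned by at most $|S|\le3B$ subpaths of $L$. In the graph they induce, the ends of these subpaths are incident with the face containing $S$. Apply Lemma~\ref{lem:face}, add $S$ to every bag, and concatenate the decompositions along the chain.
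\end{proof}

\begin{theorem}\label{thm:planar}
Every planar critical instance has path-width $O(2^k)$.
\end{theorem}

\begin{proof}
Put $p_m=2k+\sum_{j=m+1}^{2k}(j+2)s_j$. We prove the following by induction on $m$, for all plane critical instances with $k$ pairs. If a cover has $m$ discs and perimeter at most $p_m$, then the uncovered vertices induce a graph of path-width at most $9p_1+\sum_{j<m}p_j$. For $m=1$ this follows from Lemma~\ref{lem:face}.

Let $m\ge2$. Perform $s_m$-enlargements as long as possible. The perimeter is then at most $p_m+ms_m$, and there is a reducing set $F$ of length at most $s_m$. Let $S$ be the set of vertices on $F$ and on the new boundaries, so that $|S|\le p_{m-1}$. By Lemma~\ref{lem:annulus}, the vertices gained by any one disc induce a graph of path-width at most $9p_1$.

At the vertices of $F$, delete all edges outside $L$. Remove a thin neighbourhood of $F$ from the surface, and subdivide the edges where they leave it. The instance stays critical. Each remaining component of the surface belongs to a cover with fewer than $m$ discs and perimeter at most $p_m+(m+2)s_m=p_{m-1}$. So induction applies to it. After deleting $S$, there are no edges between the parts we have considered. Concatenating their decompositions and adding $S$ to every bag completes the induction.

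Finally, delete the edges outside $L$ at the terminals and subdivide their remaining edges. Small discs around the terminals then form a cover of perimeter at most $2k$. Hence
\[
\pw(G)\le2k+9p_1+\sum_{j<2k}p_j=O\Big(k^2+2^k\sum_{j\ge2}j^62^{-j/2}\Big)=O(2^k).\qedhere
\]
\end{proof}

\section{The upper bound with an excluded minor}

In this section $G$ is critical and has no $K_t$ minor. We first exclude large grids whose rows lie in $L$. Then we show that large width would force such a grid.

\begin{definition}[$L$-grid]
We say that $G$ has an \emph{$L$-grid of size $n$} if, after contracting some edges of $L$, it contains an $(n\times n)$-grid whose horizontal edges are in $L$ and whose vertical edges are not.
\end{definition}

The following exchange is also used in~\cite{ZX}; compare~\cite{MWZ}.

\begin{lemma}\label{lem:exchange}
Let $P,Q$ be distinct paths of $L$. If there are edges $u_iv_i$ with $u_1,u_2,u_3,u_4$ in this order on $P$ and $v_3,v_4,v_1,v_2$ in this order on $Q$, then $u_1$ and $u_2$ are adjacent. Consequently, every matching between $P$ and $Q$ has a monotone submatching with at least a quarter of its edges.
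\end{lemma}

\begin{proof}
Reroute $P$ along $u_1v_1Qv_4u_4$ and $Q$ along $v_3u_3Pu_2v_2$. This solution omits the vertices between $u_1$ and $u_2$. For the consequence, keep every second edge along $P$. The resulting permutation avoids $3412$ and, reversing $Q$, also $2143$. By~\cite{Sta} it is the union of two monotone sequences.
\end{proof}

\begin{lemma}\label{lem:nogrid}
Every $L$-grid has size $2^{O(k+t^2)}$.
\end{lemma}

\begin{proof}
Put $\kappa=k+t^2$. Suppose that, after contraction, there is an $L$-grid of size $n\ge2^{C\kappa}$, with $C$ large. Call a number \emph{small} if it is $2^{O(\kappa)}$, with a constant independent of $C$.

Draw the grid in a rectangle $D$, and call the $2n$ ends of rows \emph{points}. The subpaths of $L$ between rows that are consecutive along $L$ are \emph{chords}. At most $2k$ points are \emph{free}, that is, not ends of chords. As the paths of $L$ are induced, no chord joins consecutive points of $\partial D$. By Lemma~\ref{lem:grid}, a graph of small size, drawn without crossings in $D$ and a small number of chords,
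\begin{enumerate}
\item[(1)] has no $K_t$ minor, and
\item[(2)] does not consist of disjoint curves that pair the free points as $L$ does.
\end{enumerate}

A \emph{ribbon} is a set of chords $x_1y_1,\dots,x_ly_l$ such that the $x_i$ occur in order on a segment of $\partial D$ from $x_1$ to $x_l$, and the $y_i$ on a disjoint segment from $y_1$ to $y_l$. These segments are its \emph{feet}. It is \emph{full} if they contain no other points. Starting from single chords, merge two full ribbons as long as their union is a full ribbon. The results are the \emph{bands}. Two disjoint full ribbons that contain consecutive chords of a third can be merged, so every full ribbon lies in a band.

Given ribbons with disjoint feet, we form \emph{their surface} by gluing to $D$ one rectangle per ribbon, along slightly extended feet, so that its chords run through it in parallel. The boundary components are called \emph{holes}.

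\medskip\noindent
\emph{Claim 1. Let a graph with $e$ edges be drawn in the surface of $R_1,\dots,R_l$, meeting the boundary only in points that are vertices of degree one. If $|R_i|\ge2e3^{i-1}$ for all $i$, it can be redrawn, with these points fixed, in $D$ and at most $e3^l$ chords of the ribbons.}

Remove small discs around the inner vertices, so that the edges become disjoint arcs. An arc across the first rectangle is non-separating. By Theorem~\ref{thm:untangle}(b) we may assume that the edges cross it at most $2e$ times. Cut along it, obtaining at most $3e$ arcs, and continue with the next rectangle. Finally put back the small discs, and assign the crossings of each rectangle to its chords in order.

\medskip
Put $b=15\kappa$ and $w=c_2t^23^b$ for a large constant $c_2$. A ribbon is \emph{wide} if it has at least $w$ chords. A hole is \emph{busy} if it contains a free point, or the ends of two chords in alternating order, or an end of a chord whose other end is on another hole.

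\medskip\noindent
\emph{Claim 2. The surface of $b$ wide ribbons has Euler genus less than $t^2$ and fewer than $2k+4t^2$ busy holes.}

Otherwise one of three cases occurs. In each we draw a graph with $O(t^2)$ edges and a $K_t$ minor in the surface and some further chords. By Claim~1 this contradicts~(1).

If the Euler genus is at least $t^2$, then $K_t$ embeds, with one handle per edge.

Suppose that $t^2$ holes have alternating chords, and cap them with discs. In a disc of the capped surface, draw $t$ horizontal and $t$ vertical segments. Near each of the $t^2$ crossings, join the two segments by an edge. A homeomorphism takes small discs around the crossings to the caps, where the two chords replace the crossing. This gives a $K_{t,t}$ minor.

Suppose that $3t^2$ holes have a chord to another hole. Choosing one such chord for each gives a 3-colourable graph on the holes. So we find $t(t-1)$ chords $x_iy_i$ with the $y_i$ on distinct holes that contain no $x_j$. Cap these holes. Join the $x_i$ in pairs by disjoint arcs; such arcs arise from any pairing by resolving crossings. Draw $t$ disjoint stars with $t-1$ leaves each, away from these arcs. Move the caps to the leaves so that every two stars are joined through two chords and an arc.

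\medskip\noindent
\emph{Claim 3. Fewer than $b$ bands are wide.}

Otherwise take the surface of $b$ wide bands. Its Euler characteristic is $1-b$, so it has more than $b-t^2$ holes. These share the $2b$ segments of $\partial D$ between the feet. So more than $b/3-t^2\ge2k+4t^2$ holes contain at most two segments, and one of these holes is not busy. Its points are paired by non-alternating chords. No such chord has both ends in one segment, as an innermost one would join consecutive points.

If the hole has one segment, that segment therefore contains no points, and the outer chord of the adjacent band joins consecutive points. If it has two, the chords run between them in parallel. The two adjacent bands are distinct because $b>1$, and together with these chords they form a full ribbon. Both cases are impossible.

\medskip
A chord is \emph{short} if its ends are on the same side of $D$, at most $2t$ rows apart.

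\medskip\noindent
\emph{Claim 4. There are at most $4t(2k)^{2t+1}$ short chords, a small number.}

Consider the left side. Orient $L$, and label each row by its path and its direction. For distinct rows $x,y$ with equal labels, write $x\to y$ if $y$ is reached along $L$ by leaving $x$ at its left end. Exactly one of $x\to y$ and $y\to x$ holds. If rows $x+1$ and $y+1$ also have equal labels, then $x\to y$ implies $x+1\to y+1$. Otherwise the first and last vertical edges below $x$ and below $y$ contradict Lemma~\ref{lem:exchange}.

Suppose that two chords join the left ends of $x,x+j$ and of $y,y+j$, and that the label sequences of these two intervals agree. Say $x\to y$. Then $x+j\to y+j$. But the chords show that $y+j$ is reached by leaving $x+j$ at its right end. So a short chord is determined by its side and its label sequence. The bound is small because $t\log k\le t^2+\log^2k$.

\medskip
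Put $W=((b^2+b)w)^2$. Let $I$ be an interval of points on one side of $D$ that meets no wide band.

\medskip\noindent
\emph{Claim 5. Fewer than $W$ chords have exactly one end in $I$.}

Otherwise, by the Erd\H os--Szekeres theorem, $\sqrt W$ of them form a ribbon. Take consecutive subribbons $A_1,F_1,A_2,\dots,F_{b-1},A_b$ with $|A_i|=bw$ and $|F_i|=w$. The feet of $F_i$ contain a free point, or just one end of some chord, or the ends of two chords that alternate around the rectangle of $F_i$. If not, then as in Claim~3 the chords at these feet form a wide full ribbon, which meets $I$.

Choose one such witness for each $i$. At most $b-1$ witnessing chords have an end outside their feet. So each $A_i$ has a subribbon $A_i'$ of $w$ chords whose feet avoid these ends. In the surface of $A_1',\dots,A_b'$, the hole between $A_i'$ and $A_{i+1}'$ is busy. Indeed, a witnessing chord that leaves the feet of $F_i$ but ends on this hole alternates with the first or last chord of $F_i$. So there are $b-1$ busy holes, contrary to Claim~2.

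\medskip\noindent
\emph{Claim 6. If $I$ also contains no free point and no end of a short chord, then $|I|<2t^3W^2$.}

Otherwise take $2t^3$ disjoint blocks in $I$, each made of $W$ consecutive intervals of $W$ points. By Claim~5, each block has an interval all of whose chords stay in the block, and some chord has both ends in this interval. Let $uv$ be a shortest such chord, with $u$ before $v$. At least $2t$ points lie between $u$ and $v$, and their chords end outside $[u,v]$. So $t$ of them end after $v$, or $t$ end before $u$. By symmetry, assume the former in $t^3$ blocks.

Draw $t$ parallel strands along $I$, numbered from the boundary. Each of these blocks allows the following move, for any $j\ge2$. Strand $1$ leaves $D$ at $u$ and returns at $v$. Strands $2,\dots,j$ leave between $u$ and $v$ and return after $v$. The old first strand is now in position $j$, the old strands $2,\dots,j$ fill the first $j-1$ positions, and the others are unchanged. With at most $t-1$ moves we can bring any strand to position~1. One more puts it next to any other, where we join the two by an edge. Doing this for all pairs contradicts~(1).

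\medskip
By Claims 3, 4 and 6, the number of chords outside the wide bands is small. We finish with an amortisation in the manner of Mazoit~\cite{Maz}. Let $R_1,\dots,R_l$ be the wide bands in order of increasing size. The rows and the chords of $R_{i+1},\dots,R_l$ form disjoint arcs in the surface of these bands. Let $e_i$ be their number. Then $e_0$ is small, $e_i=e_{i-1}+|R_i|$, and $e_l=n$.

Take the largest $i$ with $e_i\le5^ie_0$. Then $e_i$ is small, so $i<l$. If $|R_{i+j}|<2e_i3^{j-1}$ for some $j\ge1$, then
\[
e_{i+j}\le(1+2j3^{j-1})e_i\le5^je_i,
\]
contrary to the choice of $i$. So Claim~1 applies to the $e_i$ arcs. Adding the chords outside $R_{i+1},\dots,R_l$ to the redrawn arcs contradicts~(2).
\end{proof}

From now on, let $n=2^{O(k+t^2)}$ exceed the bound of Lemma~\ref{lem:nogrid}, and put $a=nt$. The next lemma is a variant of the usual sweep along a unique linkage; compare~\cite{GM21}.

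\begin{lemma}\label{lem:sweep}
Let $H$ be spanned by at most $a$ disjoint oriented induced paths, with $\pw(H)>2a$. Then some linkage from their first vertices to their last vertices misses a vertex and permutes the paths by a single cycle.
\end{lemma}

\begin{proof}
Keep a pointer $v_i$ on each path, initially at its first vertex. Call the vertices beyond the successor of $v_i$ \emph{new}. If a path has new vertices and its pointer has no new neighbour, advance that pointer. If this exhausts the new vertices, the pointers and their successors trace out a path-decomposition of width at most $2a$.

So we get stuck. Then the pointer of each path $i$ with new vertices is adjacent to a new vertex of another path $\varphi(i)$. Switch paths along the edges that belong to one cycle of $\varphi$. This skips the successors of the pointers involved.
\end{proof}

\begin{lemma}\label{lem:few}
Let $w=\tw(G)+k+1$. Every family of disjoint connected subgraphs of $G$ of path-width greater than $2a$ has at most $M=2^{O(a^3\log^2w)}$ members.
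\end{lemma}

\begin{proof}
A \emph{run} of a member $B$ is a maximal subpath of $L$ that has both ends in $B$ and meets no other member. Passing to a subfamily can only merge runs. Let $\mu(p)$ be the largest size of a family as in the lemma whose members have at most $p$ runs each. Thus $\mu(p)=0$ for $p<1$.

\emph{Step 1: every family has at most $2w\mu(2w)$ members.}
In an optimal tree-decomposition each member occupies a subtree, and each node is in at most $w$ of these subtrees. So a $1/w$ fraction of the members have disjoint subtrees. Keep these, and extend their subtrees to a partition of the tree into subtrees. At least half of the parts have at most two neighbouring parts. For such a part, two adhesion sets separate its member from all others. These sets meet each gap between consecutive runs of that member on one path. So it has at most $2(\tw(G)+1)+k\le2w$ runs.

\emph{Step 2: most members have runs close together.}
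Let $\mathcal B$ attain $\mu(p)$. Number all runs along $L$, one path after another. Let $z=2^{O(a\log(ak))}$ be as specified below, and put $s=4a^2pz$. Two runs are \emph{near} if they lie on one path and their numbers differ by at most $s$. A run is \emph{crowded} if it is near another run of the same member. A member is \emph{good} if at most a $1/(2a+2)$ fraction of its runs are crowded. We claim that if $|\mathcal B|\ge az$, then fewer than half of the members are good.

Suppose not. The edges of a member make its runs into a connected graph, and adjacent runs lie on different paths of $L$. Take a rooted spanning tree, and cut each crowded run from its parent. For a good member, we obtain a rooted tree $T$ of runs of one of two kinds:
\begin{enumerate}
\item[(A)] $T$ has at most $a$ vertices and contains all runs, none of them crowded;
\item[(B)] $T$ has $a+1$ vertices, and only its root can be crowded.
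\end{enumerate}
Fix an edge of $G$ for each edge of $T$. Keep a largest class of good members that agree on $T$ and on the paths of $L$ containing its runs. Apply Lemma~\ref{lem:exchange} to each edge of $T$. The remaining members can then be ordered so that, for each $i\in V(T)$, their $i$th runs occur monotonically along their path. Orient these runs accordingly. In case (A), also make the members agree on the cycle that Lemma~\ref{lem:sweep} gives for the graph induced by their runs. For suitable $z$, at least $|\mathcal B|/z$ members remain.

They contain at least $|\mathcal B|/(2az)$ disjoint groups of $a$ consecutive members. For a group, let $Q_i$ be the shortest subpath of $L$ containing its $i$th runs. For fixed $i$ these subpaths are disjoint, and there are at most $p|\mathcal B|$ runs in all. So in some group every $Q_i$ contains at most $s$ runs. Fix this group. If its $i$th runs are not crowded, then $Q_i$ meets no other run of the group. In particular, these $Q_i$ are pairwise disjoint.

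In case (A), let the common cycle have length $l\le a$. Use the linkage of Lemma~\ref{lem:sweep} in $l$ members of the group. The permutations compose to the identity, so we get a solution that misses a vertex.

In case (B), $T$ has a path of $n$ non-root vertices, or $t$ non-root leaves. Such a path gives an $L$-grid of size $n$ with rows $Q_i$. Such leaves give a $K_{t,t}$ minor. One side consists of their paths $Q_i$, and the other of the unions of the remaining runs of $T$ in $t$ members. All cases are impossible, which proves the claim.

\emph{Step 3: merging runs.}
Each member has runs near at most $2sp$ other members. So if $|\mathcal B|\ge az$, we can choose at least $|\mathcal B|/(4sp+2)$ members that are not good, no two of which have near runs. In this subfamily every crowded run merges with another run. Hence
\[
\mu(p)\le\max\Big\{az,\ (4sp+2)\,\mu\Big(\big(1-\tfrac1{4a+4}\big)p\Big)\Big\}.
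\]
Iterating this $O(a\log w)$ times, starting from $p=2w$, proves the lemma.
\end{proof}

\begin{theorem}\label{thm:minor}
Every critical instance without a $K_t$ minor has path-width $2^{O(k+t^2)}$.
\end{theorem}

\begin{proof}
We first bound the tree-width. Let $c$ be as in Theorem~\ref{thm:flat}, and put $r=\lfloor\tw(G)^{1/c}\rfloor$. We may assume $r>2k+2t^c+5a$. Apply that theorem, and delete the edges outside $L$ at $A$. One of the flat subgraphs now contains no terminal and no neighbour of $A$.

In each of its cells, the vertices other than nodes lie on subpaths of $L$ between two nodes. Contract the interior of each such subpath into one of its ends. If one of the $r$ cycles passes through the cell, entering at $u$ and leaving at $v$, choose an end in $\{u,v\}$. This is possible because there are at most three nodes. The flat subgraph becomes a plane graph with $r$ nested cycles. Take for $\Delta_0$ a small disc in a face inside them, and make the nest tight. Contract the edges of $L$ on its cycles, keeping parallel edges in the drawing.

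Every vertex is on $L$, and no edge of a cycle has both ends on one path of $L$. So Lemma~\ref{lem:ear} applies. A \emph{segment} is a subpath of $L$ with ends on $C_r$, otherwise inside $C_r$, that meets $C_{r-1}$. It visits $C_r,C_{r-1},\dots,C_j,\dots,C_{r-1},C_r$, in this order, for some $j$. We call $j$ its \emph{level}.

Let $S$ be a segment of level $j\le r-2$, and let $D_S$ be the part of $\Delta_r$ that it cuts off from $\Delta_0$. The subpath of $C_{j+1}$ in $D_S$ joins two vertices of $S$, so it has an inner vertex. This vertex lies on a segment of level $j+1$ in $D_S$. Since level $1$ occurs, so does every level below $r$.

For $j\le r'=r-4a-4$, the graph in $D_S\cap\Delta_{r-1}$ contains parts of $2a+2$ segments and of $2a+2$ cycles, each of the former meeting each of the latter. Their union is connected and has tree-width greater than $2a$. These graphs are disjoint for distinct segments of the same level. By Lemma~\ref{lem:few}, the number $d_j$ of segments of level at most $j$ therefore satisfies $d_{r'}\le rM$.

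For $n<j\le r'$, call a vertex of $C_j$ \emph{long} if its segment has level at most $j-n$. From a long vertex, $L$ runs inwards through $C_j,\dots,C_{j-n+1}$. These subpaths are disjoint. If two start at consecutive vertices of $C_j$, they stay consecutive on all $n$ cycles, since a segment between them could not reach $C_j$. So $n$ consecutive long vertices would give an $L$-grid of size $n$.

There are $2d_{j-n}$ long vertices, and between $1$ and $2(d_j-d_{j-n})$ others. Hence $d_j\ge(1+1/n)d_{j-n}$, and
\[
(1+1/n)^{\lfloor(r'-1)/n\rfloor}\le rM.
\]
Thus $r=O(a^5\log^2r)$, and so $\tw(G)\le(a+k)^{O(1)}$.

A subdivided complete binary tree of height $4a+6+\lceil\log_2M\rceil$ contains more than $M$ disjoint subtrees of path-width greater than $2a$. By Lemma~\ref{lem:few}, $G$ contains no such tree. Theorem~\ref{thm:tree} now gives $\pw(G)\le(a+k)^{O(1)}=2^{O(k+t^2)}$.
\end{proof}

\section{The lower bound}

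The construction of~\cite{AK} doubles the width with each new path. We precede it by a phase in which $O(q)$ paths are forced to use $\Theta(q^2)$ crossings, and groups of these crossings triple the width.

\begin{definition}[Board]
A \emph{board} is a closed disc $D$ with finitely many holes, and with finitely many marked \emph{points} on the boundary circles. Each point is a terminal or an end of exactly one \emph{chord}, an abstract arc attached to the disc. A \emph{solution} consists of disjoint curves joining the terminal pairs. We take them to meet the boundary only in terminals and in ends of chords that they use.

A solution is \emph{tidy} if it uses all chords and each of its arcs in the disc has an end on $\partial D$. It then partitions the points of $\partial D$. A class is either the two ends of an arc, or a \emph{star}: all points joined to one hole, by arcs called \emph{legs}. A board is \emph{rigid} if it has a solution, and all solutions are tidy and give the same partition.
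\end{definition}

Let $z\in\partial D$ be unmarked and let $S$ be a star. Together they split every other class into two parts, one on each side; a part may be empty. The \emph{cost} of $S$ from $z$ is the sum of the sizes of the smaller parts. Given a solution, draw an arc $\gamma$ from $z$ to the hole of $S$ that crosses just the split arcs and the legs of the smaller parts. To \emph{pin} $S$ at $z$, remove a thin neighbourhood of $\gamma$, and keep the parts of the solution in it as new chords. The hole of $S$ becomes part of the outer boundary.

\begin{lemma}\label{lem:pin}
In a rigid board, suppose that $S$ costs less from $z$ than every other star of its size, and that no star is split into equal halves. Then pinning $S$ at $z$ gives a rigid board.
\end{lemma}

\begin{proof}
A solution of the new board is a solution of the old one, so it has the old partition. Let $S'$ be the star of the pinned hole in this solution. It crosses $\gamma$ at least as often as the cost of $S'$. It does so only along new chords, whose number is the cost of $S$. So $S'=S$ and all new chords are used. Moreover, $\gamma$ crosses exactly the split arcs and the legs of the smaller parts, once each. Planarity determines the order and direction of these crossings. As $\gamma$ crosses no leg of $S$, it also determines which point of the hole is joined to which point of $S$. So the new partition is determined.
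\end{proof}

\begin{definition}[The board $X_q$]
Let $a=5q$ and $b=6q+1$. In the rectangle $[0,b+1]\times[0,a+1]$, let $V_j$ be the segment $x=j$, for $1\le j\le b$. For $1\le i\le a$, divide the segment $y=i$ into a part $Z_i$ of length $1/2$ and the rest $\sigma_i$. Here $Z_i$ is at the right end for odd $i$ and at the left end for even $i$. Thicken each $\sigma_i$ to a thin \emph{notch}. Removing the notches leaves a snake-shaped disc $D$.

Let $H_i$ run from the left side to the right side just above the $i$th notch, crossing each $V_j$ once. It dips into the upper half of the notch to cross $V_j$ there if $i\le3q$ and $j\equiv1\pmod3$, or if $i>3q$ and $j$ is odd. Between consecutive dips lie two crossings or one. Remove a small disc around each such group.

The chords of $X_q$ are the parts of these curves in the notches and holes. Its $16q+1$ terminal pairs are the ends of the curves $V_j$, $H_i$ and $Z_i$.
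\end{definition}

There are $6q^2$ holes with six points and $6q^2$ with four.

\begin{lemma}\label{lem:base}
The board $X_q$ is rigid.
\end{lemma}

\begin{proof}
Draw a solution $V_j',H_i',Z_i'$ in the rectangle. Its curves can meet only at the $ab$ crossings of chords, and each $H_i'$ must meet each $V_j'$. So each such pair uses exactly one crossing, and there are no other intersections.

Each $V_j'$ must meet $\Lambda_i=\sigma_i\cup Z_i'$, so it uses one of the $b$ chords across $\sigma_i$. Hence it uses exactly one, and no other curve uses any. The $V_j'$ are disjoint, so $V_j'$ uses the same chord as $V_j$, in the same direction. The disjoint arcs $\Lambda_i$ divide the rectangle into strips, and $H_i'$ stays in the strip above $\Lambda_i$. There it crosses $V_1',\dots,V_b'$ in order, each from left to right. So it uses the dips of $H_i$, in the same order and direction.

A hole with six points has a chord that crosses two others. No $V_j'$ can use this chord, as it has only one crossing in each strip. So the hole holds two consecutive crossings of some $H_i'$, with no dip between them. There are exactly as many such pairs as such holes. The holes with four points hold the remaining crossings. Thus the solution is tidy and has the same partition as the original curves.
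\end{proof}

\begin{theorem}\label{thm:lower}
For $q\ge1$ and $k\ge16q+1$ there is a graph with a vital linkage with $k$ components, crossing number at most $35q^2$, and tree-width at least $3^{6q^2}2^{k-16q-1}$.
\end{theorem}

\begin{proof}
In $X_q$, take as \emph{poles} the corner $(0,0)$ and the top corner on the side where the last notch opens. They divide $\partial D$ into two sides. The classes that meet both sides, which we call \emph{two-sided}, are linearly ordered from the first pole to the second. We maintain three properties:
\begin{itemize}
\item every star is divided between the sides as $4+2$ or $3+1$;
\item all stars of size six precede all stars of size four;
\item any two stars are separated by a two-sided arc.
\end{itemize}
Let $B$ be the last star of size six and $R$ the first of size four. Let $d\ge1$ be the number of two-sided arcs between them. Call the side with four points of $B$ the left side, and let $l\in\{1,3\}$ be the number of points of $R$ on it.

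Take $z$ on the left side, just before $B$. From $z$, the star $R$ costs $d+2$, and later stars cost more. Pin $R$ at $z$. Now $B$ lies on the left side, under $d+l$ nested arcs. In the order of the two-sided classes, the stretch from $B$ to $R$ has been replaced by $2+d+(4-l)$ arcs.

Take $z'$ on the right side, just after the last point of $R$. From $z'$, the star $B$ costs $d+l\le d+3$. Every other star of size six costs at least $(d+6-l)+1\ge d+4$. Pin $B$ at $z'$. This adds $2(d+l)+6$ two-sided arcs.

By Lemma~\ref{lem:pin} the board is still rigid. The three properties hold again, and $d$ has at least tripled. After $6q^2$ rounds there are no holes and at least $3^{6q^2}$ two-sided arcs.

Next comes the step of~\cite{AK}. Let the board have $n$ two-sided arcs. Add a terminal at the second pole, and put its partner on a small new hole next to it. The old pairs need all chords, so the board stays rigid. Pin the new star, of size one, at the first pole. This inserts $2n+1$ points into the boundary, all joined to points outside the inserted part. With new poles at the two ends of that part, there are $2n+1$ two-sided arcs. After $k-16q-1$ such steps we have $k$ pairs and $n\ge3^{6q^2}2^{k-16q-1}$.

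Finally, turn a solution into a graph. Its vertices are the points, and $n$ further vertices on each two-sided arc. Join consecutive two-sided arcs inside the disc to form an $(n\times n)$-grid. The graph is drawn in the original rectangle with $ab\le35q^2$ crossings, and its tree-width is at least $n$.

Any linkage for the same pairs is a solution of the board. So it uses all chords and one-sided arcs, and it joins the two ends of each row through the grid. These $n$ paths each meet every column, hence each exactly once. So they use no vertical edge, and the linkage is vital.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
By Remark~\ref{rem:crit}, a bound $u$ on the path-width of critical instances gives $g\le h\le u$ and $g<f\le\max(u+1,2k)$. So (i) follows from Theorem~\ref{thm:planar} and~\cite{AK}.

By Theorem~\ref{thm:clique}, a critical instance without a $K_t$ minor excludes a clique minor of order $O(\tau)$. So Theorem~\ref{thm:minor} gives the upper bound in~(ii).

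For the lower bound, put $q=\lfloor\tau/25\rfloor$. If $q=0$, use~\cite{AK}. Otherwise use the graph of Theorem~\ref{thm:lower}. Its genus is at most $35q^2<(t-3)(t-4)/12$, so it has no $K_t$ minor. \qed

\begin{remark}
We have not determined the best constants. In particular, we do not know whether the planar functions are $(1+o(1))2^k$, or whether the bound $O(2^k)$ holds on every fixed surface.
\end{remark}

\end{document}
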